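\documentclass[a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,hyperref}

\title{Algebraic K-theory of totally disconnected CAT(0)-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke algebras, algebraic K-theory, Farrell--Jones conjecture, CAT(0)-spaces}
\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother
\subjclass[2020]{primary 19D50, secondary: 20C08, 20F67, 22D05}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\makeatletter\let\c@equation=\c@theorem\makeatother

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\CAT}{\mathrm{CAT}}
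\newcommand{\COP}{{\mathcal{C}\mathrm{op}}}
\newcommand{\CVCYC}{{\mathcal{C}\mathrm{vcy}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Kgroup}{K}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
We prove the Farrell--Jones conjecture for the K-theory of Hecke algebras for all totally disconnected groups that act properly, smoothly and cocompactly on a locally compact $\CAT(0)$-space of finite dimension. This answers a question of Bartels, L\"uck and Witzel.
\end{abstract}

\maketitle

\section*{Introduction}
\refstepcounter{section}

By a td-group we mean a locally compact, second countable, totally disconnected Hausdorff group $G$. Given a ring $R \supseteq \IQ$, the locally constant functions $G \to R$ of compact support form the Hecke algebra $\calh(G;R)$ under convolution. Bartels and L\"uck formulated two conjectures about the algebraic K-theory of such algebras. The $\CVCYC$-Farrell--Jones conjecture \cite[Conj.~5.12]{BL-padic} reduces it to the closed subgroups that are compact or compact-by-$\IZ$. It implies the $\COP$-Farrell--Jones conjecture \cite[Conj.~1.10]{BL-padic}, which for regular coefficients reduces further to the compact open subgroups. If $R$ is uniformly regular\footnote{That is, $R$ is noetherian and the projective dimensions of its finitely generated modules are bounded. Fields are examples.}, the latter conjecture predicts that the assembly map
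\begin{equation}\label{eq:assembly}
  H_n^G(E_\COP(G);\mathbf{K}_R) \to \Kgroup_n(\calh(G;R))
\end{equation}
is bijective for all $n \in \IZ$. Here $E_\COP(G)$ is the classifying space for the family of compact open subgroups.

Both conjectures are proved in \cite{BL-padic} for reductive $p$-adic groups. Bartels, L\"uck and Witzel \cite[Thm.~1.2]{BLW} extended this to groups with a BN-pair whose subgroup $B$ is compact and open, and thus to completed Kac--Moody groups. In both cases the group acts on a building, which is a $\CAT(0)$-space. For discrete groups no building is needed: the Farrell--Jones conjecture holds for all $\CAT(0)$-groups \cite{BL-Borel,Wegner}. The introduction of \cite{BLW} asks whether the same is true for td-groups. The obstacle is a hypothesis on periodic geodesics, \cite[Assum.~2.7]{BL-almost}, which enters the construction of almost equivariant maps. It has been verified using apartments, and \cite[Rem.~1.6]{BL-almost} leaves open whether it is always satisfied.

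We show in Proposition~\ref{prop:assumption} that it is always satisfied. Together with the criterion of Bartels and L\"uck, recalled as Theorem~\ref{thm:criterion}, this gives our main result.

\begin{theorem}\label{thm:main}
Let $G$ be a td-group that acts isometrically, properly, cocompactly and smoothly\footnote{All actions are continuous. An action is smooth if the stabilizer of every point is open.} on a locally compact $\CAT(0)$-space of finite covering dimension. Then the $\CVCYC$-Farrell--Jones conjecture holds for $G$.
\end{theorem}

Groups with a BN-pair as above admit such an action \cite[Prop.~4.1]{BLW}, so Theorem~\ref{thm:main} contains the main theorem of \cite{BLW}.

\begin{corollary}\label{cor:K-theory}
Let $G$ be a td-group which, modulo a compact normal subgroup, is isomorphic to a closed subgroup of a group as in Theorem~\ref{thm:main}. Then the $\COP$-Farrell--Jones conjecture holds for $G$. In particular, if $R \supseteq \IQ$ is uniformly regular, then \eqref{eq:assembly} is bijective, $\Kgroup_n(\calh(G;R)) = 0$ for $n \leq -1$, and induction from compact open subgroups gives an isomorphism\footnote{The morphisms of $\Sub_\COP(G)$ are the homomorphisms between compact open subgroups that are given by conjugation in $G$, taken up to inner automorphisms of the target.}
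\[
  \colim_{U \in \Sub_\COP(G)} \Kgroup_0(\calh(U;R)) \xrightarrow{\cong} \Kgroup_0(\calh(G;R)).
\]
\end{corollary}

\begin{proof}
The $\CVCYC$-conjecture implies the $\COP$-conjecture by the Reduction Theorem of \cite{BL-padic}; see the paragraph after Theorem~1.11 there. The $\COP$-conjecture passes to closed subgroups and to extensions with compact kernel \cite[Thm.~1.5]{BL-inheritance}. The remaining statements are derived from it in the introduction of \cite{BL-padic}, see also \cite{BL-recipes}.
\end{proof}

All K-theoretic input is quoted, and the new arguments are geometric. The hypothesis to be verified asks for a compact fundamental domain in the space of geodesics on which the stabilizers of short periodic geodesics can locally only get smaller. In Section~\ref{sec:flow} we reduce this to finding a domain whose geodesics of bounded period fall into finitely many parallel classes. In Section~\ref{sec:periodic} we show that nearby periodic geodesics of bounded period can be made parallel by the group action. The idea for this step comes from Willis' theory of tidy subgroups \cite{Willis,CRW}. In Section~\ref{sec:domain} we construct a single domain that works for all bounds on the period at once. It takes the place of the apartment.

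Section~\ref{sec:groups} contains applications to polyhedral complexes and to buildings without strong transitivity; the latter case was anticipated in \cite[Rem.~1.12]{BL-padic}. We also show there that smoothness and finite dimensionality can be dropped from Theorem~\ref{thm:main} if the space is geodesically complete. We do not know whether they can be dropped in general.

\section{The flow space}\label{sec:flow}

In Sections~\ref{sec:flow} to~\ref{sec:domain} we fix an isometric, proper, cocompact and smooth action of a td-group $G$ on a locally compact $\CAT(0)$-space $X$. The dimension of $X$ plays no role outside of Theorem~\ref{thm:criterion}. By cocompactness $X$ is complete, so its closed balls are compact \cite[Prop.~I.3.7]{BH}. For $x \in X$ and $A \subseteq X$ bounded, the set $\{g \in G \mid gx \in A\}$ is relatively compact. It is therefore covered by finitely many cosets of the open subgroup $G_x$. Thus
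\begin{equation}\label{eq:finite}
  Gx \cap A \text{ is finite for all $x \in X$ and all bounded $A \subseteq X$.}
\end{equation}

We use the flow space $\FS$ of \cite{BL-flow}. Its points are the generalized geodesics, that is, the continuous maps $c \colon \IR \to X$ that are isometric on some closed interval and locally constant outside of it. If the interval is $\IR$, we call $c$ a \emph{line}. The metric and the flow are given by
\[
  d_{\FS}(c,c') = \int_\IR \frac{d_X(c(s),c'(s))}{2e^{|s|}}\,ds,
  \qquad (\Phi_t c)(s) = c(s+t).
\]
The metric is proper and induces the topology of uniform convergence on compact sets. The action of $G$ on $\FS$ commutes with $\Phi$ and is isometric, proper and cocompact. For these facts see \cite[Prop.~1.7]{BL-flow} and \cite[Lem.~2.2, 2.3]{BL-almost}. For $c \in \FS$ put
\begin{align*}
  K_c &= \{ g \in G \mid gc = c\},\\
  V_c &= \{ g \in G \mid gc = \Phi_t c \text{ for some } t \in \IR\},\\
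  \tau_c &= \inf\{ t > 0 \mid gc = \Phi_t c \text{ for some } g \in V_c \setminus K_c\}.
\end{align*}
We call $c$ \emph{periodic} if $\tau_c < \infty$. For $\ell > 0$ we write $P_\ell = \{c \in \FS \mid \tau_c \leq \ell\}$. This set is $G$-invariant.

Assumption~2.7 of \cite{BL-almost} is the existence of a compact subset $\FS_0 \subseteq \FS$ with the following two properties.
\refstepcounter{theorem}
\begin{enumerate}[label=(\thetheorem\alph*),leftmargin=*,itemsep=1pt]
\item\label{nl:domain} Every $G$-orbit in $\FS$ meets $\FS_0$.
\item\label{nl:V} For every $\ell > 0$, each $c_0 \in \FS_0$ has an open neighborhood $U$ in $\FS_0$ such that $V_c \subseteq V_{c_0}$ for all $c \in U \cap P_\ell$.
\end{enumerate}

\begin{theorem}[Bartels--L\"uck]\label{thm:criterion}
Suppose that $X$ has finite covering dimension and that some compact $\FS_0 \subseteq \FS$ satisfies \ref{nl:domain} and \ref{nl:V}. Then the $\CVCYC$-Farrell--Jones conjecture holds for $G$.
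\end{theorem}

Under these hypotheses \cite[Thm.~1.2]{BL-almost} provides the almost equivariant maps from which the conjecture is deduced in the proof of \cite[Thm.~5.15]{BL-padic}. That this deduction needs nothing further about $G$ is recorded in \cite[Introduction and proof of Prop.~2.7]{BLW}; see also \cite[Rem.~1.12]{BL-padic}.

The next lemma is \cite[Lem.~2.8]{BL-almost}. We include its short proof.

\begin{lemma}\label{lem:period}
Let $c$ be periodic. Then $c$ is a line, $\tau_c > 0$, and $V_c$ is generated by $K_c$ and an element $v$ with $vc = \Phi_{\tau_c}c$.
\end{lemma}

\begin{proof}
Choose $g \in V_c \setminus K_c$ and $t$ with $gc = \Phi_t c$. Then $t \neq 0$ and $c$ is not constant. The times at which $c$ is not locally constant form a non-empty interval. This interval is invariant under translation by $t$, so $c$ is a line. Hence each $v \in V_c$ determines a unique $t_v \in \IR$ with $vc = \Phi_{t_v}c$, and $v \mapsto t_v$ is a homomorphism with kernel $K_c$. Since $c(t_v) = vc(0)$, its image is discrete by \eqref{eq:finite}. So the image is infinite cyclic and generated by $\tau_c$.
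\end{proof}

Two lines $c,c'$ are \emph{parallel}, written $c \parallel c'$, if $s \mapsto d_X(c(s),c'(s))$ is bounded. This is an equivalence relation on lines. It is preserved by $G$, and $c \parallel \Phi_t c$ for all $t$. We call its classes \emph{parallel classes}.

\begin{lemma}\label{lem:parallel}
If $c \parallel c'$, then $d_X(c(s),c'(s)) = d_{\FS}(c,c')$ for all $s \in \IR$. Every parallel class is closed in $\FS$.
\end{lemma}

\begin{proof}
The function $s \mapsto d_X(c(s),c'(s))$ is convex \cite[Prop.~II.2.2]{BH} and bounded, hence constant. The weight in the definition of $d_{\FS}$ has integral $1$, so the constant is $d_{\FS}(c,c')$. The second claim follows because a pointwise limit of lines is a line and a pointwise limit of constant functions is constant.
\end{proof}

Parallel lines are used in a similar way in the proof of \cite[Lem.~2.6]{BLW}.

\begin{lemma}\label{lem:V}
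For every line $c_0$ and every $\ell > 0$ there is $\delta > 0$ such that $V_c \subseteq V_{c_0}$ for all $c \in P_\ell$ with $c \parallel c_0$ and $d_{\FS}(c,c_0) < \delta$.
\end{lemma}

\begin{proof}
Put $x = c_0(0)$ and $I = c_0([0,\ell])$. By \eqref{eq:finite} there is $\delta > 0$ such that every point of $Gx$ at distance less than $2\delta$ from $I$ lies on $I$. Let $c$ be as in the statement. By Lemma~\ref{lem:period} the group $V_c$ is generated by elements $v$ with $vc = \Phi_t c$ for some $t \in [0,\ell]$. For such $v$, Lemma~\ref{lem:parallel} gives
\[
  d_X(vx,c_0(t)) \leq d_X(vc_0(0),vc(0)) + d_X(c(t),c_0(t)) < 2\delta.
\]
Hence $vx = c_0(t')$ for some $t'$. The lines $vc_0$ and $\Phi_{t'}c_0$ agree at time $0$. They are parallel, because $vc_0 \parallel vc = \Phi_t c \parallel c_0 \parallel \Phi_{t'}c_0$. By Lemma~\ref{lem:parallel} they are equal, so $v \in V_{c_0}$.
\end{proof}

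We can now replace \ref{nl:V} by a condition that does not mention stabilizers.

\begin{proposition}\label{prop:reduction}
Let $\FS_0 \subseteq \FS$. Suppose that for every integer $n \geq 1$ the set $\FS_0 \cap P_n$ is contained in a finite union of parallel classes. Then \ref{nl:V} holds.
\end{proposition}

\begin{proof}
Let $\ell > 0$ and $c_0 \in \FS_0$. Only finitely many parallel classes meet $\FS_0 \cap P_\ell$. Remove from $\FS_0$ those among them that do not contain $c_0$. As the classes are closed, what remains is an open neighborhood $U$ of $c_0$ in $\FS_0$. If $c_0$ is not a line, then $U \cap P_\ell$ is empty. Otherwise all elements of $U \cap P_\ell$ are parallel to $c_0$, and we intersect $U$ with the open $\delta$-ball around $c_0$ from Lemma~\ref{lem:V}.
\end{proof}

\section{Periodic geodesics}\label{sec:periodic}

We first show that a small change of an element $g \in G$ changes the sequence $(g^kx)_{k \in \IZ}$ only by an element of $G_x$. This is a variant of a lemma of Caprace, Reid and Willis \cite[Lem.~3.3]{CRW}, which refines \cite[Lem.~14]{Willis}. We give a direct proof. The choice of $n$ in it is the first step of Willis' tidying procedure. For tidy subgroups in the language of permutation groups and of non-positive curvature see \cite{Moeller} and \cite{Reid}.

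\begin{lemma}\label{lem:shadow}
Let $x \in X$ and $g \in G$. Then $g$ has an open neighborhood $N$ in $G$ with the following property. For every $h \in N$ there is $r \in G_x$ such that $h^kx = rg^kx$ for all $k \in \IZ$.
\end{lemma}

\begin{proof}
Put $x_k = g^kx$. For integers $a \leq b$ let $U_{a,b}$ be the pointwise stabilizer of $\{x_a,\dots,x_b\}$. It is compact and open, and $g^jU_{a,b}g^{-j} = U_{a+j,b+j}$. The sets $U_{-m,0}\,x_1$, $m \geq 0$, are finite by \eqref{eq:finite} and decrease with $m$. So there is $n \geq 0$ with $U_{-m,0}\,x_1 = U_{-n,0}\,x_1$ for all $m \geq n$. Applying $g^b$ we obtain
\begin{equation}\label{eq:markov}
  U_{a,b}\,x_{b+1} = U_{b-n,b}\,x_{b+1} \qquad \text{whenever } a \leq b-n.
\end{equation}

Let $N = gU_{-n,0}$. Fix $h \in N$ and put $y_k = h^kx$. We have $hx_k = x_{k+1}$ for $-n \leq k \leq 0$, and therefore $y_k = x_k$ for $-n \leq k \leq 1$. For $b \in \IZ$ the element $w_b = h^bg^{-b}$ thus satisfies
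\[
  w_bx_k = h^bx_{k-b} = h^by_{k-b} = y_k \qquad \text{for } b-n \leq k \leq b+1.
\]

We claim that for all $a \leq b-n$ there is $r \in G$ with $rx_k = y_k$ for $a \leq k \leq b$. We fix $a$ and use induction on $b$. For $b = a+n$ take $r = w_b$. Suppose that $r$ has been found for $b$. Then $r^{-1}w_b \in U_{b-n,b}$. By \eqref{eq:markov} there is $u \in U_{a,b}$ with
\[
  ux_{b+1} = r^{-1}w_bx_{b+1} = r^{-1}y_{b+1}.
\]
Now $ru$ maps $x_k$ to $y_k$ for $a \leq k \leq b+1$. This proves the claim.

For $m \geq n$ the set $\{r \in G \mid rx_k = y_k \text{ for } |k| \leq m\}$ is therefore non-empty. It is closed, and it lies in the compact group $G_x$ since $x_0 = y_0 = x$. These sets decrease with $m$, so they have a common element.
\end{proof}

Applied to elements that translate lines, the lemma describes $P_\ell$ locally.

\begin{proposition}\label{prop:local}
Let $\ell > 0$. The set $P_\ell$ is closed in $\FS$. Moreover, for every $c_0 \in P_\ell$ and $\epsilon > 0$ there is an open neighborhood $W$ of $c_0$ in $\FS$ such that every $c \in W \cap P_\ell$ has a translate $c' \in Gc$ with $c' \parallel c_0$ and $d_{\FS}(c',c_0) < \epsilon$.
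\end{proposition}

\begin{proof}
Let $(c_i)_{i \geq 1}$ be a sequence in $P_\ell$ that converges to some $c_0 \in \FS$. Put $x = c_0(0)$ and $\delta_i = d_X(c_i(0),x)$, so that $\delta_i \to 0$. We will show that $c_0 \in P_\ell$, and that for infinitely many $i$ there is $c_i' \in Gc_i$ with $c_i' \parallel c_0$ and $d_{\FS}(c_i',c_0) = \delta_i$. This implies both assertions: if the second one failed for $c_0$ and $\epsilon$, there would be a sequence in $P_\ell$ converging to $c_0$ no member of which has a translate as required.

By Lemma~\ref{lem:period} the $c_i$ are lines, and there are $g_i \in G$ and $t_i \in (0,\ell]$ with $g_ic_i = \Phi_{t_i}c_i$. In particular $c_0$ is a line. We have $d_X(g_ix,x) \leq 2\delta_i + \ell$. Since the action is proper, we can pass to a subsequence such that $g_i \to g \in G$ and $t_i \to t \in [0,\ell]$. Taking the limit in $g_ic_i(s) = c_i(s+t_i)$ gives $gc_0 = \Phi_tc_0$.

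For large $i$, Lemma~\ref{lem:shadow} provides $r_i \in G_x$ with $g_i^kx = r_ig^kx = r_ic_0(kt)$ for all $k \in \IZ$. As $c_i(kt_i) = g_i^kc_i(0)$, it follows that
\begin{equation}\label{eq:close}
  d_X\bigl(c_i(kt_i),r_ic_0(kt)\bigr) = d_X\bigl(g_i^kc_i(0),g_i^kx\bigr) = \delta_i
  \qquad \text{for all } k \in \IZ.
\end{equation}
Both $c_i$ and $r_ic_0$ are lines. So \eqref{eq:close}, used for $k$ and for $0$, yields $|kt_i - kt| \leq 2\delta_i$ for all $k$. Hence $t = t_i > 0$. Since $c_0$ is a line, $g \notin K_{c_0}$, and therefore $c_0 \in P_\ell$.

Put $c_i' = r_i^{-1}c_i$. The function $s \mapsto d_X(c_i'(s),c_0(s))$ is $2$-Lipschitz, and by \eqref{eq:close} it equals $\delta_i$ on $t\IZ$. It is thus bounded. So $c_i' \parallel c_0$, and $d_{\FS}(c_i',c_0) = \delta_i$ by Lemma~\ref{lem:parallel}.
\end{proof}

\section{A fundamental domain}\label{sec:domain}

A large ball in $\FS$ cannot serve as $\FS_0$ in general. For example, if $G$ is the automorphism group of a trivalent tree, then every line is periodic with the same period, and $V_c \subseteq V_{c_0}$ forces two lines $c$ and $c_0$ to have the same image. We therefore start with a ball and delete most of its periodic geodesics. We keep enough of them to ensure that the map from the remaining set to $G \backslash \FS$ is open and surjective. This will allow us to pass to a compact subset that still meets every orbit.

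Choose a closed ball $D \subseteq \FS$ of radius $\rho$ with $G \cdot D = \FS$. Let $O$ be the open ball with the same center and radius $\rho+1$. Both $D$ and $\overline{O}$ are compact.

\begin{lemma}\label{lem:Y}
There are subsets $Y_1 \subseteq Y_2 \subseteq \dots$ of $\FS$, each a finite union of parallel classes, such that every $c \in P_n \cap O$ has a translate $c' \in Gc \cap Y_n$ with $d_{\FS}(c',c) < 1/n$.
\end{lemma}

\begin{proof}
Fix $n$. By Proposition~\ref{prop:local} the set $P_n \cap \overline{O}$ is compact. For each of its points $c_0$ choose a neighborhood $W$ as in that proposition, with $\ell = n$ and $\epsilon = 1/(2n)$. We may assume that $W$ lies in the open $\epsilon$-ball around $c_0$. Then every $c \in W \cap P_n$ has a translate that is parallel to $c_0$ and at distance less than $1/n$ from $c$. Finitely many of these neighborhoods cover $P_n \cap \overline{O}$. Let $Y_n$ be the union of $Y_{n-1}$ and the parallel classes of the corresponding points $c_0$, where $Y_0 = \emptyset$.
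\end{proof}

We fix such a sequence and define
\[
  Z = O \setminus \bigcup_{n \geq 1} (P_n \setminus Y_n).
\]
For periodic $c$ let $\lambda(c)$ be the smallest integer $n \geq 1$ with $c \in P_n$. The function $\lambda$ is $G$-invariant. Since the $P_n$ and the $Y_n$ increase, an element $c \in O$ belongs to $Z$ if and only if either $c$ is not periodic, or $c$ is periodic and $c \in Y_{\lambda(c)}$.

\begin{lemma}\label{lem:open}
We have $G \cdot Z = \FS$. If $W \subseteq \FS$ is open, then so is $G \cdot (W \cap Z)$.
\end{lemma}

\begin{proof}
Let $c \in D$. If $c$ is not periodic, then $c \in Z$. Otherwise Lemma~\ref{lem:Y} gives $c' \in Gc \cap Y_{\lambda(c)}$ with $d_{\FS}(c',c) < 1$. Then $c' \in O$ and hence $c' \in Z$. This proves the first assertion.

For the second it suffices to show that every $c_0 \in W \cap Z$ is an interior point of $G \cdot (W \cap Z)$. Choose $\epsilon > 0$ such that the open $2\epsilon$-ball around $c_0$ lies in $W \cap O$, and choose an integer $m > 1/\epsilon$. By Proposition~\ref{prop:local} there is an open neighborhood $W'$ of $c_0$, contained in the open $\epsilon$-ball around $c_0$, such that
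\refstepcounter{theorem}
\begin{enumerate}[label=(\thetheorem\alph*),leftmargin=*,itemsep=1pt]
\item\label{nl:avoid} $W' \cap P_n = \emptyset$ for all $n \leq m$ with $c_0 \notin P_n$;
\item\label{nl:straighten} every $c \in W' \cap P_m$ has a translate $c' \in Gc$ with $c' \parallel c_0$ and $d_{\FS}(c',c_0) < \epsilon$.
\end{enumerate}
(If $c_0 \notin P_m$, then the second condition follows from the first.) We show that every $c \in W'$ has a translate in $W \cap Z$. If $c$ is not periodic, then $c$ itself lies in $W \cap Z$. So let $c$ be periodic and put $n = \lambda(c)$.

If $n > m$, then Lemma~\ref{lem:Y} gives $c' \in Gc \cap Y_n$ with $d_{\FS}(c',c) < 1/n < \epsilon$. If $n \leq m$, then $c_0 \in P_n$ by \ref{nl:avoid}, and so $c_0 \in Y_n$ because $c_0 \in Z$. As $Y_n$ is a union of parallel classes, the translate $c'$ from \ref{nl:straighten} lies in $Y_n$ as well.

In both cases $c' \in Y_n = Y_{\lambda(c')}$ and $d_{\FS}(c',c_0) < 2\epsilon$. Thus $c' \in W \cap Z$.
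\end{proof}

The next step is a case of the classical fact that a compact set in the image of a continuous open map on a complete metric space lifts to a compact set, compare \cite{Michael}. We give the argument in the form that we need.

\begin{lemma}\label{lem:compact}
There is a compact subset $\FS_0 \subseteq Z$ with $G \cdot \FS_0 = \FS$.
\end{lemma}

\begin{proof}
For $m \geq 1$ put
\[
  \Omega_m = O \setminus \bigcup_{n \leq m} \{ c \in P_n \mid d_{\FS}(c,Y_n) \geq 1/m \},
\]
where the distance to the empty set is $\infty$. The $\Omega_m$ are open because the $P_n$ are closed. The $Y_n$ are closed by Lemma~\ref{lem:parallel}, and therefore $Z = \bigcap_m \Omega_m$.

Starting with $W_0 = O$, we construct open sets $W_m \subseteq \FS$ such that
\[
  G \cdot (W_m \cap Z) = \FS \quad \text{for } m \geq 0,
  \qquad
  \overline{W_m} \subseteq W_{m-1} \cap \Omega_m \quad \text{for } m \geq 1.
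\]
For $m = 0$ this is the first part of Lemma~\ref{lem:open}. Suppose that $W_{m-1}$ has been constructed. For each $c \in W_{m-1} \cap Z$ choose an open ball $W(c)$ around $c$ whose closure lies in $W_{m-1} \cap \Omega_m$. The sets $G \cdot (W(c) \cap Z)$ cover $\FS$, and they are open by Lemma~\ref{lem:open}. Finitely many of them cover the compact set $D$. Being $G$-invariant, these cover all of $\FS$. Let $W_m$ be the union of the corresponding balls $W(c)$.

The $\overline{W_m}$ form a decreasing sequence of compact sets. Their intersection $\FS_0$ is compact and contained in $\bigcap_m \Omega_m = Z$. Every $G$-orbit in $\FS$ meets every $\overline{W_m}$, and it is closed because the action is proper. Hence it meets $\FS_0$.
\end{proof}

Altogether, \cite[Assum.~2.7]{BL-almost} is always satisfied.

\begin{proposition}\label{prop:assumption}
For every isometric, proper, cocompact and smooth action of a td-group on a locally compact $\CAT(0)$-space there is a compact subset $\FS_0$ of the flow space that satisfies \ref{nl:domain} and \ref{nl:V}.
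\end{proposition}

\begin{proof}
The set $\FS_0$ from Lemma~\ref{lem:compact} satisfies \ref{nl:domain}. For every $n$ we have $\FS_0 \cap P_n \subseteq Z \cap P_n \subseteq Y_n$. So \ref{nl:V} follows from Proposition~\ref{prop:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prop:assumption} with Theorem~\ref{thm:criterion}.
\end{proof}

\section{Spaces and groups}\label{sec:groups}

We describe three sources of groups to which Theorem~\ref{thm:main} applies. In each case Corollary~\ref{cor:K-theory} then covers all closed subgroups.

\subsection*{Polyhedral complexes}
Our polyhedral complexes are built from convex Euclidean polytopes or from convex hyperbolic polytopes as in \cite[Ch.~I.7]{BH}. Their automorphisms are the cellular isometries.

\begin{proposition}\label{prop:polyhedral}
Let a td-group $G$ act by automorphisms on a locally finite $\CAT(0)$ polyhedral complex $X$. Suppose that there are finitely many orbits of cells and that the stabilizers of cells are compact and open. Then the $\CVCYC$-Farrell--Jones conjecture holds for $G$.
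\end{proposition}

\begin{proof}
There are only finitely many shapes of cells, so $X$ is locally compact and of finite dimension. The action is cocompact. A compact set $C \subseteq X$ meets only finitely many cells. The intersection of the stabilizers of their vertices is an open subgroup that fixes $C$ pointwise. So the action is continuous and smooth. Moreover $\{g \in G \mid gC \cap C \neq \emptyset\}$ lies in a finite union of cosets of cell stabilizers, so the action is proper. Now Theorem~\ref{thm:main} applies.
\end{proof}

In particular the conjecture holds for $\Aut(X)$ whenever $X$ is the universal cover of a compact non-positively curved polyhedral complex, for instance of a cube complex. Many non-discrete groups of this kind are studied in \cite{HP}. The barycentric subdivision of $X$ is a model for $E_\COP(G)$, since the fixed point sets of compact subgroups are non-empty and convex \cite[Cor.~II.2.8]{BH}. Thus \eqref{eq:assembly} becomes an isomorphism $H_n^G(X;\mathbf{K}_R) \cong \Kgroup_n(\calh(G;R))$ for uniformly regular $R \supseteq \IQ$.

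These groups need not have a BN-pair with $B$ compact and open. Indeed, a group with such a BN-pair is generated by the compact subgroups $B \cup BsB$, where $s$ runs through the fundamental reflections. So it has no non-trivial torsion-free discrete quotient. This excludes, for example, the product of a hyperbolic surface group with the automorphism group of a trivalent tree, to which Proposition~\ref{prop:polyhedral} applies.

\subsection*{Buildings}
For buildings we obtain the statement expected in \cite[Rem.~1.12]{BL-padic}. It requires no transitivity on apartments.

\begin{corollary}
Let $\Delta$ be a building of finite rank in which every panel lies in finitely many chambers. Let a td-group $G$ act on $\Delta$ by type-preserving automorphisms, with finitely many orbits of chambers and with compact open chamber stabilizers. Then the $\CVCYC$-Farrell--Jones conjecture holds for $G$.
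\end{corollary}

\begin{proof}
The Davis realization of $\Delta$ is a piecewise Euclidean $\CAT(0)$ complex \cite[Thm.~11.1]{Davis}. Its cells are the flags of spherical residues. These residues are finite, and each chamber lies in finitely many of them. So the complex is locally finite and has finitely many orbits of cells. The stabilizer of a cell contains the stabilizer of a chamber with finite index, hence it is compact and open. Apply Proposition~\ref{prop:polyhedral}.
\end{proof}

\subsection*{Geodesically complete spaces}
A $\CAT(0)$-space is geodesically complete if every geodesic segment of positive length extends to a line. For such spaces two of the hypotheses of Theorem~\ref{thm:main} are automatic.

\begin{proposition}
Let a td-group $G$ act isometrically, properly and cocompactly on a locally compact, geodesically complete $\CAT(0)$-space $X$. Then the $\CVCYC$-Farrell--Jones conjecture holds for $G$.
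\end{proposition}

\begin{proof}
Let $A \subseteq X$ be non-empty, closed, convex and $G$-invariant. The function $d_X(-,A)$ is convex, and it is bounded by cocompactness. So it is constant along lines. Every point of $X \setminus A$ would lie on a line that meets $A$, and therefore $A = X$. In other words, the action is minimal. Caprace and Monod \cite[Thm.~6.1]{CM} prove that a minimal, continuous and proper isometric action of a td-group on a geodesically complete proper $\CAT(0)$-space is smooth.

By a result of Lytchak and Nagano \cite[Prop.~5.1]{LN}, sufficiently small closed balls around any point of $X$ are doubling. They thus have finite Hausdorff dimension and hence finite covering dimension. By cocompactness $X$ is covered by countably many translates of finitely many such balls. The countable sum theorem shows that $X$ has finite covering dimension. Now Theorem~\ref{thm:main} applies.
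\end{proof}

\end{document}
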